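\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\QF}{QF}
\DeclareMathOperator{\Prod}{Prod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hocolim}{hocolim}
\newcommand{\DR}{\mathscr D_R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\an}[1]{\langle #1\rangle}

\title{Cocycles classify products on quotient ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a regular quotient of an even $E_\infty$-ring spectrum $R$, with $F_*\cong R_*/I$. We give a short proof of the theorem of Jeanneret and W\"uthrich that the quadratic forms on $I/I^2[1]$ act freely and transitively on the equivalence classes of $R$-products on $F$. Their theorem also asserts that the bilinear forms act freely and transitively on the products themselves. We show that this action is free but not transitive in general, and we determine its orbits. Transitivity fails for the $2$-periodic Morava $K$-theory $K_n$ whenever $n\geq4$.
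\end{abstract}

\maketitle

\section{Introduction}

The modules over an $E_\infty$-ring spectrum $R$ have a symmetric monoidal homotopy category $\DR$ \cite{ekmm}, in which one can divide $R$ by a regular sequence of elements of $R_*$. Many familiar spectra, among them $BP$ and the Morava $K$-theories, are obtained in this way. When $R_*$ is an even domain, Strickland \cite{str} showed that every such regular quotient $F$ carries an associative and unital product in $\DR$. Usually it carries many.

The classification of these products is the subject of the main theorem of Jeanneret and W\"uthrich \cite[Theorem 1]{jw}. Write $F_*\cong R_*/I$ and $V=I/I^2[1]$. The theorem makes two assertions. First, the group $\Bil(V)$ of bilinear forms has a natural action on the set of products, which is free and transitive. Second, the group $\QF(V)$ of quadratic forms inherits a free and transitive action on the set of equivalence classes of products.

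The purpose of this article is to derive the classification from one elementary lemma about cocycles. \emph{The theorem cannot be proved exactly as stated, because the transitivity in its first assertion is false.} We prove all its other claims in full generality, and we replace the false one by a complete description of the orbits.

\smallskip

To state the results, let $(x_1,x_2,\ldots)$ be a finite or infinite regular sequence generating $I$, and let $Q_i$ be the Bockstein operation on $F$ belonging to $x_i$. For a finite set of indices $L=\{i_1<\dots<i_m\}$, put
\[
Q_L=Q_{i_1}\cdots Q_{i_m},\qquad d(L)=\sum_{i\in L}(|x_i|+1).
\]
The maps
\[
1+\sum_{\#L\geq4}a_LQ_L,\qquad a_L\in F_{d(L)},
\]
form an abelian group $N$ of automorphisms of $F$, which does not depend on the sequence. It acts on products by transport of structure. The next statement combines Proposition \ref{action} with Theorems \ref{strict} and \ref{equiv}.

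\begin{thmi}\label{main}
Let $F$ be a regular quotient of $R$.
\begin{enumerate}
\item The group $\Bil(V)$ acts naturally and freely on the set of $R$-products on $F$. This action commutes with that of $N$, and the action of $\Bil(V)\times N$ is free and transitive.
\item Products $\mu$ and $\beta\mu$ are equivalent if and only if the form $\beta$ is alternating, and the equivalence is then unique. The induced action of $\QF(V)$ on the set of equivalence classes of products is free and transitive.
\end{enumerate}
\end{thmi}

The action in (1) is the one defined in \cite{jw}. Its orbits are thus in bijection with $N$, which gives the exact range of validity of the original statement (Corollary \ref{criterion}).

\begin{cori}
The action of $\Bil(V)$ on products is transitive if and only if $F_{d(L)}=0$ for every set $L$ of at least four indices.
\end{cori}

The condition holds for sequences of length at most three, and for $K(n)$ over $\widehat E(n)$. It fails for $K_n$ over $E_n$ if $n\geq4$. For instance, $K_4$ has $(p^4)^{17}$ products but only $(p^4)^{16}$ bilinear forms, so no other choice of action would repair the statement.

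The proof has two steps. We first write maps $F\wedge\dots\wedge F\to F$ as series in anticommuting variables. Products then become multiplicative $2$-cocycles, and equivalences become coboundaries. We then show that a cocycle is a coboundary exactly when its bilinear term is alternating (Lemma \ref{key}).

\subsection*{Relation to other work}
The action, the statement of Theorem \ref{main}(2) and the independence of derivations from the product are due to Jeanneret and W\"uthrich \cite{jw,jwc}. Their proof rests on the Clifford algebra structure of the homology of $F$ and on transformation rules for its characteristic bilinear form. We need neither. Their proof of the second assertion also uses the first.

The explicit formula for the action, and the claim that it yields all products, go back to Angeltveit \cite[Theorem 3.9]{ang}. He remarks there that associativity is a kind of cocycle condition and that a simple proof might be based on this. We carry out that suggestion. Remark \ref{gap} locates the gap in the two earlier proofs of transitivity; we have not found it recorded elsewhere.

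The description of $F^*_R(F)$ as a completed exterior algebra, which Proposition \ref{dict} extends, is Strickland's \cite[Proposition 4.15]{str}. Lemma \ref{key} has a close relative in the theory of Hopf algebras. Bichon and Carnovale \cite{bc} identify the second lazy cohomology group of the Hopf algebra usually denoted $E(n)$ with the symmetric matrices, also by evaluating cocycles on generators. Our cocycles $e(\beta)$ are the exponential twists used, for example, in \cite{eg}. We prove the lemma by the classical method of splitting a central extension one generator at a time, which needs no assumption on the characteristic. For Lubin--Tate spectra, Hopkins and Lurie \cite{hl} study the corresponding algebras by means of Milnor modules and Clifford algebras.

Beyond the basic properties of $\DR$, the only result we use without proof is Proposition \ref{strickland}, which concerns a single quotient $R/x$.

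\subsection*{Notation and conventions}
Throughout, $R$ is a commutative $\mathbb S$-algebra whose coefficient ring is a domain concentrated in even degrees. We write $\wedge$ for $\wedge_R$ and $[X,Y]_*$ for the graded morphisms in $\DR$. Smash products of graded morphisms follow the Koszul sign rule. A map between modules under $R$ is \emph{unital} if it respects the maps from $R$.

A \emph{product} on a module $F$ with unit $\eta\colon R\to F$ is an associative map $\mu\colon F\wedge F\to F$ in $\DR$ for which $\eta$ is a two-sided unit. The set of products is $\Prod_R(F)$. An \emph{equivalence} from $\mu$ to $\mu'$ is an automorphism $f$ of $F$ with $f\mu=\mu'(f\wedge f)$. It is unital, since a product has only one unit. A \emph{derivation} of $\mu$ is an element $d\in[F,F]_*$ with $d\mu=\mu(d\wedge1+1\wedge d)$.

We put $k=R_*/I$. The $k$-module $V=I/I^2[1]$ is free on the classes $\bar x_i$, of degree $|x_i|+1$. Bilinear forms have degree zero, so a form $\beta\in\Bil(V)$ amounts to a family of elements
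\[
\beta_{ij}=\beta(\bar x_i\otimes\bar x_j)\in k_{|x_i|+|x_j|+2}.
\]
It is \emph{alternating} if $\beta_{ii}=0$ and $\beta_{ij}=-\beta_{ji}$ for all $i,j$. Quadratic forms double degrees and have polar forms of degree zero. Sending $\beta$ to $v\mapsto\beta(v\otimes v)$ gives an isomorphism
\begin{equation}\label{qf}
\Bil(V)/\Alt(V)\cong\QF(V);
\end{equation}
it is onto because $V$ is free, so that any quadratic form is given by a triangular matrix.

\section{Recollection}

This section fixes the facts about regular quotients that we need. For a nonzero homogeneous $x\in R_*$, there is a cofibre sequence
\[
\Sigma^{|x|}R\xrightarrow{x}R\xrightarrow{\eta_x}R/x\xrightarrow{\rho_x}\Sigma^{|x|+1}R.
\]
The Bockstein $q_x=\eta_x\rho_x$ has degree $-|x|-1$ and satisfies $q_x\eta_x=0$ and $q_x^2=0$.

\begin{prop}[{\cite[3.1, 3.2 and 3.14]{str}}]\label{strickland}
Multiplication by $x$ is the zero endomorphism of $R/x$. There exists a product on $R/x$, and $q_x$ is a derivation of it.
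\end{prop}

Let $(x_1,x_2,\ldots)$ be a regular sequence generating a proper ideal $I$. The associated \emph{regular quotient} is
\[
F=\hocolim_nF(n),\qquad F(n)=R/x_1\wedge\dots\wedge R/x_n,
\]
where the maps $F(n)\to F(n+1)$ insert the unit. If the sequence is finite, all such towers are taken to be eventually constant. Regularity gives $F_*=k$. Let $\iota_n\colon F(n)\to F$ be the canonical map.

Choose a product on each $R/x_i$ and give $F(n)$ the smash product $\mu_n$ of these. The maps $F(n)\to F(n+1)$ are then multiplicative. The Bocksteins $q_1,\dots,q_n$ of the factors are derivations of $\mu_n$. They anticommute and square to zero.

If $y\in R_*$ annihilates $[X,F]_*$, the cofibre sequence for $y$ gives an exact sequence
\begin{equation}\label{ses}
0\to[X,F]_*\xrightarrow{(1\wedge\rho_y)^*}[X\wedge R/y,F]_*\xrightarrow{(1\wedge\eta_y)^*}[X,F]_*\to0.
\end{equation}
This applies whenever $X$ is a finite cell $R$-module and $y\in I$. Indeed, a map $X\to F$ factors through $F(n)$ for all large $n$, and $x_i$ acts as zero on $F(n)$ for $n\geq i$.

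\begin{rem}\label{model}
In \cite{jw}, a regular quotient is any module $G$ whose unit induces $R_*/I\cong G_*$, and it is then identified with $F$. This is justified whenever $G$ has a product, which is the only case with something to classify. For then $I$ acts as zero on $G$, so by \eqref{ses} for $G$ the unit extends successively over the $F(n)$. The resulting map $F\to G$ is an isomorphism on homotopy groups. In particular, as $F$ has a product (Corollary \ref{translate}), we may present it using any regular sequence generating $I$.
\end{rem}

\section{Products and cocycles}

Our aim here is to translate the classification problem into algebra. Take $r$ sequences of variables $t^a=(t^a_1,t^a_2,\ldots)$, $1\leq a\leq r$, where $t^a_i$ has degree $-|x_i|-1$. Let $A_r(n)$ be the exterior algebra over $k$ on the variables with $i\leq n$, and let
\[
A_r=\lim_nA_r(n),
\]
the limit being formed in each degree along the maps which set the last variables to zero. A homogeneous element of $A_r$ is a formal series. We may substitute sums of sequences of variables, or zero, for the $t^a$. For small $r$ we call the sequences $s,t,w$.

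The \emph{length} of a monomial is its number of variables. Since $k$ is even, a series of degree zero involves only monomials of even length, and is therefore central. If its constant term is $1$, it is invertible.

\begin{prop}\label{dict}
For $r\geq0$ there are isomorphisms of graded $k$-modules
\[
A_r\longrightarrow[F^{\wedge r},F]_*,\qquad P\longmapsto\an P,
\]
with the following properties.
\begin{enumerate}
\item $\an1$ is $\eta$ for $r=0$ and the identity for $r=1$.
\item $\an P$ vanishes on $F(n)^{\wedge r}$ if and only if $P$ maps to zero in $A_r(n)$.
\item Let $P\in A_r$, and let $P_a\in A_{m_a}$, $1\leq a\leq r$, be written in consecutive blocks of sequences of variables. If $\sigma_a$ is the sum of the $m_a$ sequences in the $a$-th block, then
\[
\an P\circ(\an{P_1}\wedge\dots\wedge\an{P_r})=\an{P(\sigma_1,\dots,\sigma_r)\,P_1\cdots P_r}.
\]
\end{enumerate}
\end{prop}

We begin with a computation for finite modules.

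\begin{lem}\label{basis}
Let $X=R/y_1\wedge\dots\wedge R/y_m$, where the $y_l$ are nonzero elements of $I$, not necessarily distinct. Let $q_l$ be the Bockstein of the $l$-th factor, and let $u\colon X\to F$ be unital. Then $[X,F]_*$ is a free $k$-module on the maps $uq_L$, where $L\subseteq\{1,\dots,m\}$ and $q_L$ is the composite of the $q_l$, $l\in L$, in increasing order.
\end{lem}

\begin{proof}
This is clear for $m=0$. For $m>0$, write $X=X'\wedge R/y_m$ and put $u'=u(1\wedge\eta_{y_m})$. If $m\notin L$, then
\[
uq_L\,(1\wedge\eta_{y_m})=u'q_L,\qquad uq_Lq_m=u'q_L\,(1\wedge\rho_{y_m}).
\]
By induction the $u'q_L$ form a basis of $[X',F]_*$, and the claim follows from \eqref{ses}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dict}]
Let $\mu_n^{(r)}\colon F(n)^{\wedge r}\to F(n)$ be the iterated product, which is the unit for $r=0$. For $P\in A_r(n)$, let $\tilde P$ be the endomorphism of $F(n)^{\wedge r}$ obtained by lifting the coefficients to $R_*$ and replacing $t^a_i$ by $q^a_i$, the operation $q_i$ on the $a$-th copy of $F(n)$. By Lemma \ref{basis},
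\[
A_r(n)\longrightarrow[F(n)^{\wedge r},F]_*,\qquad P\longmapsto\iota_n\mu_n^{(r)}\tilde P,
\]
is an isomorphism which does not depend on the lifts.

The map $F(n)\to F(n+1)$ is multiplicative, commutes with $q_1,\dots,q_n$ and is annihilated by $q_{n+1}$. So restriction along it corresponds to the surjection $A_r(n+1)\to A_r(n)$. The $\lim^1$ term in the Milnor sequence for $F^{\wedge r}=\hocolim_nF(n)^{\wedge r}$ therefore vanishes. We obtain an isomorphism $P\mapsto\an P$ characterized by
\[
\an P\,\iota_n^{\wedge r}=\iota_n\mu_n^{(r)}\tilde P\quad\text{for all }n,
\]
where $\tilde P$ is formed from the image of $P$ in $A_r(n)$. This gives (1) and (2).

It suffices to check (3) on $F(n)^{\wedge m}$, where $m=m_1+\dots+m_r$. There the left hand side is
\[
\iota_n\mu_n^{(r)}\,\tilde P\,\bigl(\mu_n^{(m_1)}\wedge\dots\wedge\mu_n^{(m_r)}\bigr)\,\tilde P_1\cdots\tilde P_r.
\]
The Leibniz rule reads $q_i\mu_n^{(l)}=\mu_n^{(l)}(q_i^1+\dots+q_i^l)$ for all $l\geq0$. Thus moving $\tilde P$ to the right of the bracket turns it into $\tilde P(\sigma_1,\dots,\sigma_r)$. By associativity, $\mu_n^{(r)}$ composed with the bracket is $\mu_n^{(m)}$, and we arrive at the right hand side.
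\end{proof}

A \emph{cocycle} is a series $J\in A_2$ of degree zero such that
\begin{equation}\label{cocycle}
J(s,0)=1=J(0,t),\qquad J(s+t,w)\,J(s,t)=J(s,t+w)\,J(t,w).
\end{equation}
The cocycles form an abelian group $Z$ under multiplication. Let $U$ be the abelian group of series $f\in A_1$ of degree zero with $f(0)=1$, and put
\[
\partial f=f(s+t)\,f(s)^{-1}f(t)^{-1}.
\]
A unital automorphism $g$ of $F$ transports a product $\mu$ to the product $g\cdot\mu=g\mu(g^{-1}\wedge g^{-1})$.

\begin{cor}\label{translate}
The map $J\mapsto\an J$ is a bijection from $Z$ to $\Prod_R(F)$. The map $f\mapsto\an f$ is an isomorphism from $U$ to the group of unital automorphisms of $F$, and
\[
\an f\cdot\an J=\an{J\,\partial f}.
\]
\end{cor}

\begin{proof}
By Proposition \ref{dict}(3), the equations \eqref{cocycle} are the unit and associativity laws for $\an J$. The same rule gives $\an f\eta=f(0)\eta$, $\an f\an{f'}=\an{ff'}$ and the displayed formula.
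\end{proof}

Taking $J=1$, we see that products exist and that $\partial$ is a homomorphism $U\to Z$.

\section{The action of bilinear forms on products}

In this section we construct the action and check that it involves no choices. For $\beta\in\Bil(V)$, define
\[
e(\beta)=\prod_{i,j}(1+\beta_{ij}s_it_j)\in A_2.
\]
The variables square to zero, so $e(\beta+\beta')=e(\beta)e(\beta')$. For the same reason $e(\beta)$ turns sums in either argument into products, and hence satisfies \eqref{cocycle}. Thus $e\colon\Bil(V)\to Z$ is a homomorphism.

\begin{prop}\label{action}
The formula $\beta\an J=\an{e(\beta)J}$ defines an action of $\Bil(V)$ on $\Prod_R(F)$. It depends only on the module $F$ and its unit.
\end{prop}

Only the last sentence needs proof. For this we describe the action in terms of derivations.

Let $\rho\colon F\to C$ be the cofibre of $\eta$, so that $C_*\cong I[1]$. A map $d\in[F,F]_*$ with $d\eta=0$ factors as $\bar d\rho$. The map $\bar d$ is unique, as $\eta^*\colon[F,F]_*\to F_*$ is onto. It induces an $R_*$-linear map $I[1]\to k$, and hence an element $\psi(d)\in\Hom^*_k(V,k)$. This construction involves no choices.

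\begin{lem}\label{der}
The derivations of any product on $F$ are the maps $d=\an{\sum_ia_it_i}$ with $a_i\in k$. They satisfy $d\eta=0$ and $\psi(d)(\bar x_i)=a_i$.
\end{lem}

\begin{proof}
As $J$ is central and invertible, $\an P$ is a derivation of $\an J$ if and only if $P(s+t)=P(s)+P(t)$. Linear series satisfy this equation. Conversely, it forces $P(0)=0$. It also excludes any monomial $t_{i_1}\cdots t_{i_m}$ with $m\geq2$, since $s_{i_1}t_{i_2}\cdots t_{i_m}$ would occur on the left only.

The canonical map $j\colon R/x_i\to F$ extends to a map of cofibre sequences which is the identity on $R$. So $\rho j=\tilde x_i\rho_{x_i}$, where $\tilde x_i\in C_*$ corresponds to $x_i$. Therefore
\[
(\bar d\tilde x_i)\,\rho_{x_i}=dj=a_i\eta\,\rho_{x_i},
\]
and $\bar d\tilde x_i=a_i$ by the injectivity in \eqref{ses}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{action}]
Let $d=\an{\sum a_it_i}$ and $d'=\an{\sum a'_it_i}$ be derivations of opposite degrees, and let $\beta$ be the form $\psi(d)\otimes\psi(d')$, so that $\beta_{ij}=a_ia'_j$. The $t_j$ and $\sum a_is_i$ square to zero, whence
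\[
e(\beta)=\prod_j\Bigl(1+\Bigl(\sum_ia_is_i\Bigr)a'_jt_j\Bigr)=1+\Bigl(\sum_ia_is_i\Bigr)\Bigl(\sum_ja'_jt_j\Bigr).
\]
By Proposition \ref{dict}(3), this means that for every product $\mu$
\begin{equation}\label{intrinsic}
\bigl(\psi(d)\otimes\psi(d')\bigr)\mu=\mu(1+d\wedge d').
\end{equation}
If the regular sequence is finite, these forms generate $\Bil(V)$, and so \eqref{intrinsic} determines the action.

In general they generate a subgroup which is dense for the topology of pointwise convergence. Give $[F^{\wedge r},F]_*$ the topology in which a net converges if its restriction along each map from a finite cell module is eventually that of the limit. Such maps factor through some $F(n)^{\wedge r}$. By Proposition \ref{dict}(2), this is therefore the inverse limit topology of $A_r$, which is Hausdorff. The image of $e(\beta)$ in $A_2(n)$ depends only on the $\beta_{ij}$ with $i,j\leq n$, so $\beta\mapsto\beta\mu$ is continuous. Thus \eqref{intrinsic} and continuity determine the action, and neither refers to a choice.
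\end{proof}

\begin{rem}
The Bockstein operations on $F$ are the derivations $Q_i=\an{t_i}$, which are dual to the $\bar x_i$. In terms of these,
\[
\beta\mu=\mu\circ\prod_{i,j}(1+\beta_{ij}\,Q_i\wedge Q_j).
\]
This is the formula of \cite[Lemma 4.2]{jw}, so our action is the one considered there.
\end{rem}

\section{Classification of products}

Let $N\subseteq U$ be the subgroup of series with no terms of length two. We identify it with a group of automorphisms of $F$, as in the introduction. It consists of those $f$ for which $f-1$ is a convergent sum of composites of at least four derivations, so it too is independent of choices.

\begin{thm}\label{strict}
The actions of $\Bil(V)$ and $N$ on $\Prod_R(F)$ commute, and the resulting action of $\Bil(V)\times N$ is free and transitive.
\end{thm}

The proof extracts a bilinear form from each cocycle. By \eqref{cocycle} and parity, any $J\in Z$ has the shape
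\[
J=1+\sum_{i,j}\lambda(J)_{ij}\,s_it_j+(\text{terms of length at least }4).
\]
This defines a homomorphism $\lambda\colon Z\to\Bil(V)$ with $\lambda(e(\beta))=\beta$. Both this theorem and that of the next section come from the following lemma.

\begin{lem}\label{key}
The homomorphism $\partial\colon U\to Z$ is injective, and its image consists of the cocycles $J$ for which $\lambda(J)$ is alternating. Moreover, $\lambda(\partial f)=0$ if and only if $f\in N$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{strict}, given the lemma]
Under the bijection of Corollary \ref{translate}, the pair $(\beta,f)$ acts on $Z$ as multiplication by $e(\beta)\,\partial f$. Since $\lambda e$ is the identity, $Z$ is the direct product of $e(\Bil(V))\cong\Bil(V)$ and $\ker\lambda$. By the lemma, $\partial$ maps $N$ isomorphically onto $\ker\lambda$.
\end{proof}

\begin{cor}\label{criterion}
The action of $\Bil(V)$ is free, and $N$ permutes its orbits freely and transitively. There is a single orbit if and only if $F_{d(L)}=0$ whenever $\#L\geq4$.
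\end{cor}

\begin{proof}
An element of $N$ is an arbitrary choice of coefficients in the groups $F_{d(L)}$ with $\#L\geq4$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Suppose that $\partial f=1$, that is, $f(s+t)=f(s)f(t)$. The coefficient of $s_{i_1}t_{i_2}\cdots t_{i_m}$ on the left is that of $t_{i_1}\cdots t_{i_m}$ in $f$, for $i_1<\dots<i_m$ and $m\geq1$. On the right it is zero, because $f$ has no linear terms. Hence $f=1$.

Next, if $f=1+\sum_{i<j}a_{ij}t_it_j+\cdots$, then
\[
\partial f=1+\sum_{i<j}a_{ij}(s_it_j-s_jt_i)+\cdots,
\]
where the dots stand for longer terms. So $\lambda(\partial f)$ is alternating, and it vanishes exactly when $f\in N$.

Finally, let $J$ be a cocycle for which $c=\lambda(J)$ is alternating. Write $y\epsilon_i$ for the sequence with $y$ in place $i$ and zeros elsewhere, and set
\[
f(t)=\prod_iJ(t_1\epsilon_1+\dots+t_{i-1}\epsilon_{i-1},\ t_i\epsilon_i).
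\]
The $i$-th factor is $1$ modulo $t_i$, so this defines an element of $U$. We show that $J=\partial f$ in each $A_2(n)$.

Consider the pairs $(a,v)$, where $a\in A_2(n)$ has degree zero and $v=(v_1,\dots,v_n)$ with $v_i\in\Z s_i+\Z t_i$. By \eqref{cocycle}, they form a monoid under
\[
(a,v)(a',v')=(aa'J(v,v'),\ v+v').
\]
Put $g_i(y)=(1,y\epsilon_i)$. When $J$ is evaluated at $(y\epsilon_i,z\epsilon_j)$, all its terms of length greater than two vanish. Therefore
\[
g_i(y)g_j(z)=(1+c_{ij}yz,\ y\epsilon_i+z\epsilon_j).
\]
As $c_{ij}=-c_{ji}$ and $yz=-zy$, the elements $g_i(y)$ and $g_j(z)$ commute. As $c_{ii}=0$, we have $g_i(y)g_i(z)=g_i(y+z)$. It follows that
\[
g(v)=g_1(v_1)\cdots g_n(v_n)=(f(v),v)
\]
satisfies $g(s)g(t)=g(s+t)$. The first component of this equation is $f(s)f(t)J(s,t)=f(s+t)$, as required.
\end{proof}

\section{Classification of products up to equivalence}

We can now read off the second half of Theorem \ref{main}.

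\begin{thm}\label{equiv}
Let $\mu\in\Prod_R(F)$ and $\beta\in\Bil(V)$. There is an equivalence from $\mu$ to $\beta\mu$ if and only if $\beta$ is alternating, and there is at most one. The action of $\Bil(V)$ induces a free and transitive action of $\QF(V)$ on the set of equivalence classes of products.
\end{thm}

\begin{proof}
By Corollary \ref{translate}, the equivalences from $\an J$ to $\an{J'}$ correspond to the $f\in U$ with $\partial f=J'J^{-1}$. By Lemma \ref{key}, there is exactly one such $f$ if $\lambda(J')-\lambda(J)$ is alternating, and none otherwise. Taking $J'=e(\beta)J$ gives the first statement.

It also follows that $\an J\mapsto\lambda(J)$ induces an injection from the set of equivalence classes to $\Bil(V)/\Alt(V)$. Since $\lambda(e(\beta)J)=\beta+\lambda(J)$, this map is onto, and it turns the action of $\beta$ into translation by $\beta$. We conclude with \eqref{qf}.
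\end{proof}

\section{Examples}

We close with a case where transitivity fails and with the two kinds of Morava $K$-theory.

\subsection{Two products in different orbits}
Let $R=MU$, with $MU_*=\Z[x_1,x_2,\ldots]$ and $|x_i|=2i$, and let $I=(x_1,x_2,x_3,x_4)$. We have $d(\{1,2,3,4\})=24$, and $v=x_{12}$ is a nonzero element of $F_{24}$. Let $\mu$ be any product on $F$, and let $\mu'$ be its transport along the automorphism
\[
f=1+v\,Q_1Q_2Q_3Q_4.
\]
Being isomorphic to $\mu$, the map $\mu'$ is associative and unital. The cocycles of the two products differ by the factor
\begin{equation}\label{counter}
\partial f=1+v\Bigl(\prod_{i=1}^4(s_i+t_i)-\prod_{i=1}^4s_i-\prod_{i=1}^4t_i\Bigr)-v^2\prod_{i=1}^4s_i\prod_{i=1}^4t_i.
\end{equation}
This is not $1$, but it has no terms of length two. If $\mu'=\beta\mu$, then $e(\beta)=\partial f$, so that $\beta=\lambda(\partial f)=0$ and $\partial f=1$, a contradiction. This disproves \cite[Theorem 4.1 and Lemma 4.3]{jw} and the corresponding claim in \cite[Theorem 3.9]{ang}.

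\begin{rem}\label{gap}
The argument in \cite{ang} tests the longer factors $1+v_{LM}Q_L\wedge Q_M$ for associativity one at a time. In \eqref{counter}, however, fourteen terms of length four occur together, and their associativity defects cancel.

The proof of \cite[Lemma 4.3]{jw} chooses a nonzero coefficient with minimal index $(I_0,J_0)$, splits $I_0=(L,M)$, and compares the two bracketings of $a_L\otimes a_M\otimes a_{J_0}$. In the second bracketing it omits the coefficient with index $(L,(M,J_0))$. That index has the same total size as $(I_0,J_0)$, so minimality does not exclude it.
\end{rem}

\subsection{Morava $K$-theory $K(n)$}
Let $R=\widehat E(n)$ and $I=(p,v_1,\dots,v_{n-1})$, so that $k=\F_p[v_n^{\pm1}]$. For nonempty $L$,
\[
0<d(L)\leq\sum_{i=0}^{n-1}(2p^i-1)<2(p^n-1)=|v_n|.
\]
Hence $N$ is trivial, and \cite[Theorem 1]{jw} holds as stated for $K(n)$.

\subsection{$2$-periodic Morava $K$-theory $K_n$}
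Let $R=E_n$ and $I=(p,u_1,\dots,u_{n-1})$. Then $k=\F_\ell[u^{\pm1}]$, where $\ell=p^n$ and $|u|=2$.

\begin{prop}
The number of $E_n$-products on $K_n$ is $\ell^{\,n(n+1)/2+2^{n-1}-1}$. They fall into $\ell^{\,n(n+1)/2}$ equivalence classes, and into $\ell^{\,2^{n-1}-1-n(n-1)/2}$ orbits under $\Bil(V)$. There is a single orbit exactly when $n\leq3$.
\end{prop}

\begin{proof}
Each even homogeneous component of $k$ has $\ell$ elements. So $\Bil(V)$, $\QF(V)$ and $N$ have $\ell^m$ elements, where $m$ is respectively
\[
n^2,\qquad\frac{n(n+1)}2,\qquad\sum_{j\geq2}\binom n{2j}=2^{n-1}-1-\frac{n(n-1)}2.
\]
Now apply Theorem \ref{main}.
\end{proof}

\end{document}
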